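# Depth-Three Lower Bounds for Group Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isomorphism of finite groups, given by their multiplication tables, can be decided by constant-depth circuits of quasipolynomial size. The usual route to circuit lower bounds, a reduction from parity, is therefore closed for this problem.

Grochow, Kardeş, and Levet (2026) obtained the first lower bounds, which concern depth two. They asked whether circuits of depth three need superpolynomial size. They also asked whether DNFs need superpolynomial size when the inputs are promised to be Abelian groups.

We answer both questions affirmatively: depth-three circuits of polynomial size cannot tell the tables of $\mathbb Z_{p^2}$ from those of $\mathbb Z_p\times\mathbb Z_p$. This follows from a transfer theorem for Abelian groups whose order has no small prime divisor and is not far below a power of two. If a CNF of polynomial size accepts an inverse-polynomial fraction of the tables of one such group, then it accepts some table of every Abelian group of the same order.

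## 1 Introduction

In the *group isomorphism problem*, we are given the multiplication tables of two groups of order $n$ and must decide whether the groups are isomorphic. Tarjan observed that enumerating the images of a generating set solves it in time $n^{\log n+O(1)}$ (see [Mil78]). A polynomial-time algorithm has appeared only very recently [Iso26].

The circuit complexity of the problem is unusually low. Chattopadhyay, Torán, and Wagner [CTW13] showed that parity does not $\mathsf{AC}^0$-reduce to it. Collins, Grochow, Levet, and Weiß [CGLW25] gave circuits of depth four and size $n^{O(\log n)}$. Grochow, Kardeş, and Levet [GKL26] placed the problem in the second level of the polylogarithmic-time hierarchy, which gives quasipolynomial-size circuits of depth three with polylogarithmic bottom fan-in.

The only known circuit lower bounds are also from [GKL26], and they concern depth two. That paper asks whether depth-three circuits for group isomorphism require superpolynomial size. It further asks whether DNFs require superpolynomial size under the promise that both inputs are tables of Abelian groups.

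One difficulty is that tables of nonisomorphic groups differ in a constant fraction of their entries [Drá92]. The promise problem thus has no sensitive inputs, and fixing most of the entries fixes the answer. Arguments based on sensitivity or on random restrictions do not apply directly.

**Our Contribution.** Table entries are written in binary. We call $n>1$ *balanced* if $n\ge\frac34\,2^{\lceil\log n\rceil}$; this ensures that no bit of an entry is almost constant.

**Theorem 1.** *For every integer $C\ge1$ there is a number $p_0$ with the following property. Let $n$ be balanced and without prime divisors below $p_0$, and let $G$ and $H$ be Abelian groups of order $n$. Then no depth-three circuit of size at most $n^C$ accepts all tables of $G$ and rejects all tables of $H$.*

The circuits may be nonuniform, may have either kind of output gate, and have unrestricted fan-in. Both questions above are answered by the following consequence.

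**Corollary 2.** *Group isomorphism has no depth-three circuits of polynomial size, even under the promise that both inputs are tables of Abelian groups. The same holds for deciding whether an Abelian group is cyclic.*

Both results are derived in Section 7 from a statement about a single CNF. A *labelling* of a group is a numbering of its elements, and it determines a table.

**Theorem 3.** *For every integer $C\ge1$ there is a number $p_0$ such that the following holds for $n,G,H$ as in Theorem 1. If a CNF $\Phi$ with at most $n^C$ clauses accepts at least an $n^{-C}$ fraction of the labellings of $G$, then $\Phi$ accepts some labelling of $H$.*

**Outline of the Proof.** As in the top-down approach of Håstad, Jukna, and Pudlák [HJP95], we construct an input on which a CNF errs. The groups $G$ and $H$ agree on all small systems of linear equations with small coefficients, a phenomenon familiar from the generic group model [Sho97]. A CNF, however, constrains the whole table at once. We bridge this gap in three steps.

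- In Section 4 we cover all violations of $\Phi$ in $G$ by local patterns. Accepted labellings almost never contain a pattern, and a random labelling contains at most $n^\varepsilon$ of them. The patterns come from repeatedly replacing sunflower-like families by their kernels. This idea goes back to Rossman's robust sunflowers [Ros14] and their use for DNF sparsification by Gopalan, Meka, and Reingold [GMR13].
- In Section 5 we fix the labelling at every label that is likely to lie in a pattern, and we copy the fixed part to $H$. The copy is a Freiman isomorphism, as in rectification arguments [BLR98]. A density increment, similar in spirit to presampling [Unr07, CDG18], handles the fact that accepted labellings are rare.
- In Section 6 we charge each violation of $\Phi$ in $H$ to patterns in $G$. The Lovász local lemma then completes the copy to a labelling of $H$ without violations.

## 2 Preliminaries

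Groups are written additively, and logarithms are to base two.

### 2.1 Tables and Circuits

The elements of $[n]=\{0,\dots,n-1\}$ are called *labels*. A *labelling* of a group $\Gamma$ of order $n$ is a bijection $\pi\colon[n]\to\Gamma$. We call $\pi(a)$ the *value* of $a$, and $\pi^{-1}(g)$ the *name* of $g$.

The *table* of $\pi$ has the name of $\pi(a)+\pi(a')$ in position $(a,a')$, written with $\lceil\log n\rceil$ bits. A circuit *accepts* $\pi$ if it accepts this table. If $n$ is balanced, at most $2n/3$ labels have a given bit in a given position.

A *depth-three circuit* is an OR of CNFs or an AND of DNFs. Its *size* is its number of gates.

A *partial labelling* is an injective partial map from $[n]$ to $\Gamma$, identified with its graph. Two partial maps are *compatible* if their union is a partial labelling. We write $\Pr[\,\cdot\mid\rho]$ and $\mathbb E[\,\cdot\mid\rho]$ when $\pi$ is a uniformly random labelling containing $\rho$. If $\alpha$ is compatible with $\rho$ and $k=|\operatorname{dom}\alpha\setminus\operatorname{dom}\rho|$, then
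$$\Pr[\alpha\subseteq\pi\mid\rho]=\frac{(n-|\rho|-k)!}{(n-|\rho|)!}.\tag{1}$$
This number depends only on $n$ and the two domains.

### 2.2 Parameters and Linear Forms

Fix $C$ and put $A=4C+8$. We choose a constant $0<\varepsilon\le1/4$ depending on $C$, and then $p_0$ depending on $C$ and $\varepsilon$. Since $n\ge p_0$, we may assume that $n$ is large. Asymptotic notation refers to $n\to\infty$ with $C$ and $\varepsilon$ fixed, and it is uniform in all other data. A quantity is *negligible* if it is $n^{-\omega(1)}$.

A parameter is *moderate* if it is bounded by a polynomial in $\log(1/\varepsilon)$, where the polynomial depends only on $C$. A quantity is *small* if it is $O(n^{\varepsilon m})$ for a moderate $m$, and a set is small if its size is. Only finitely many moderate parameters appear below, and each satisfies $\varepsilon m\to0$ as $\varepsilon\to0$. We can therefore fix $\varepsilon$ so that every small quantity in the proof is at most $n^{1/4}$.

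An *$s$-form* is a rational linear form with at most $s$ nonzero coefficients, whose numerators and denominators have absolute value at most $2^s$. We will substitute forms into forms, solve a form for a variable, and apply Cramer's rule to moderately many forms. Each of these operations turns $s$-forms with moderate $s$ into $s'$-forms with moderate $s'$.

We take $p_0$ larger than all numerators and denominators of the coefficients and minors that arise in this way. All nonzero coefficients and minors then act invertibly on both $G$ and $H$.

For $\Sigma\subseteq G$, let $\langle\Sigma\rangle_s$ be the set of values of $s$-forms at elements of $\Sigma$. It contains $\Sigma$ and $0$. It is small if $\Sigma$ is small and $s$ is moderate.

**Observation 4.** *Let $\Gamma\in\{G,H\}$, and let $k$ and $s$ be moderate. Any $k$ linearly independent $s$-forms in the variables $x_a$, $a\in V$, define a surjective homomorphism $\Gamma^V\to\Gamma^k$.*

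*Suppose moreover that $V\subseteq[n]$ is small and disjoint from the domain of a small partial labelling $\rho$. Then, given $\rho$, these forms take prescribed values at $\pi|_V$ with probability at most $2n^{-k}$.*

*Proof.* Some $k\times k$ minor is nonzero and hence invertible. For the second claim, $\pi|_V$ is a uniform element of $\Gamma^V$ conditioned on an event of probability at least $1/2$. ∎

### 2.3 Random Bijections

We often expose a random labelling step by step. Each step reads the value of an unexposed label or the name of an unexposed element.

**Observation 5.** *Suppose that we start from a small partial labelling and adaptively perform a small number of steps. Before each step, a small set of answers is declared special. Then at least $j$ special answers occur with probability at most $n^{-3j/4}$.*

*Proof.* Each answer is uniform among at least $n/2$ possibilities. Take a union bound over the $j$-element sets of steps. ∎

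We use two known results about a uniformly random bijection $\pi$ between two finite sets. The first is Talagrand's convex distance inequality [Tal95, Theorem 5.1], combined with Markov's inequality.

**Lemma 6 (Talagrand).** *Let $Z$ and $Z'$ be sets of bijections, and let $d\ge0$. Suppose that for each $\pi\in Z$ there is a nonzero vector $(c_a)$ of nonnegative weights such that*
$$\sum_{a:\,\pi(a)\ne\pi'(a)}c_a\ \ge\ d\,\|c\|_2\qquad\text{for all }\pi'\in Z'.$$
*Then $\Pr[Z]\Pr[Z']\le e^{-d^2/16}$.*

The second is the lopsided local lemma of Erdős and Spencer [ES91], for the negative dependency graph of Lu and Székely [LS07]. The form below results from giving each event twice its probability as its weight.

**Lemma 7 (Erdős, Spencer; Lu, Székely).** *Let $\beta_1,\dots,\beta_m$ be nonempty partial bijections. Suppose that, for every $i$,*
$$\sum_j\Pr[\beta_j\subseteq\pi]\le\tfrac14,$$
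*where $j$ ranges over the indices for which the domains or the images of $\beta_i$ and $\beta_j$ intersect. Then some bijection contains none of the $\beta_i$.*

## 3 Coincidences and Narrow Terms

From here through Section 6, let $G$, $H$, and $\Phi$ be as in Theorem 3. We first arrange that every clause involves few labels.

By averaging, there is a label $z$ such that $\Phi$ accepts at least an $n^{-C}$ fraction of the labellings of $G$ containing $\rho_0=\{z\mapsto0\}$. From now on, all labellings of $G$ and of $H$ send $z$ to $0$. Row $z$ and column $z$ of the table are then fixed, and we substitute their contents into $\Phi$.

The *slots* of a set $V\subseteq[n]\setminus\{z\}$ are the forms $x_a$ and $x_a+x_{a'}$ with $a,a'\in V$. In a labelling $\pi$, a slot $f$ has the *value* $f(\pi)$ and the *name* $\pi^{-1}(f(\pi))$. Let $V^\pi$ be the set of names of the slots of $V$. It consists of $V$ and the table entries in $V\times V$.

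A slot of $V$ is *coincident* if another slot of $V$ has the same value. Put $\kappa=(8A+1)^2$.

**Lemma 8.** *Let $V\subseteq[n]\setminus\{z\}$ have size $n^{o(1)}$. Given $\rho_0$, the probability that $V$ has more than $\kappa$ coincident slots is at most $n^{-2A}$.*

*Proof.* Consider the forms $f-f'$, where $f$ and $f'$ are distinct slots with equal values. By Observation 4, their span has dimension greater than $2A$ with probability at most $n^{o(1)}n^{-2A-1}$. If the dimension is at most $2A$, then these forms together involve at most $8A$ variables.

Distinct slots with equal values share no variable, because $\pi$ is injective and nonzero on $V$. So no variable cancels in $f-f'$, and all coincident slots are slots of one set of at most $8A$ labels. ∎

A *term* is the negation of a clause of $\Phi$. Thus $\Phi$ accepts exactly when no term is true. For a term $t$, let $I_t$ be the set of labels indexing the row or column of an entry that $t$ reads. If there are no terms, there is nothing to prove.

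**Lemma 9.** *After deleting literals from terms, we may assume that $|I_t|=O(\log n)$ for all terms $t$, and that the set $X$ of accepted labellings of $G$ satisfies $\Pr[X\mid\rho_0]\ge n^{-C}/2$.*

*Proof.* Let $j=\lceil10A\log n\rceil$, and suppose that $|I_t|>2j$. Choose $j$ entries read by $t$, each indexed by a label that indexes none of the earlier ones. Keep one literal from each of these entries and delete all other literals.

Expose the values of the at most $2j$ labels involved. By Lemma 8, except with probability $n^{-2A}$, at least $j-\kappa-1$ of the chosen entries correspond to distinct unexposed elements. Expose their names in turn. Each satisfies its literal with conditional probability at most $3/4$, because $n$ is balanced. So the shortened term is true with probability at most $2n^{-2A}$.

A union bound over the terms gives the bound on $\Pr[X\mid\rho_0]$. Every labelling accepted by the new formula is accepted by the old one. ∎

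## 4 Covering by Few Patterns

A random labelling may satisfy polynomially many terms at once. The aim of this section is to replace the terms by local events of which only $n^\varepsilon$ hold together. Put
$$L=\lceil\log(2C/\varepsilon)\rceil,\qquad b_i=i(\kappa+1),\qquad b=b_L.$$
Both $L$ and $b$ are moderate.

### 4.1 Frames

We define families $\mathcal U_0,\dots,\mathcal U_L$ of sets of labels, called *frames*. They depend on the formula but not on a labelling. Let $\mathcal U_0$ consist of the sets $I_t$.

Suppose that $\mathcal U_i$ has at most $n^{C+o(1)}$ members, each of size at most $J$, where $\log n\le J=n^{o(1)}$. Put
$$r=\Big\lceil\sqrt{\log n/\log J}\,\Big\rceil,\qquad\theta=n^{-(C+1)/r}.$$
Then $J^r$ and $1/\theta$ are both $n^{o(1)}$.

Let $d(\sigma)$ be the number of members of $\mathcal U_i$ containing $\sigma$. Call $\sigma$ *rare* if $1\le d(\sigma)\le\theta^{|\sigma|}n^{C+1}$. The empty set is rare, and rare sets have at most $r$ elements. The *hull* of a rare set is
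$$\bar\sigma=\sigma\cup\{a: d(\sigma\cup\{a\})>\theta^{|\sigma|+1}n^{C+1}\}.$$
Double counting gives $|\bar\sigma|\le r+J/\theta$. By definition,
$$\text{if $\sigma\subseteq U\in\mathcal U_i$ is rare and $a\in U\setminus\bar\sigma$, then $\sigma\cup\{a\}$ is rare.}\tag{2}$$

For $U\in\mathcal U_i$, let $U^+$ be the union of $U$ and the hulls of its rare subsets. The *children* of $U$ are these hulls and $U^+$. There are $n^{o(1)}$ children, each of size $n^{o(1)}$. Let $\mathcal U_{i+1}$ consist of the children of all members of $\mathcal U_i$.

For a term $t$, let $W_t$ be the union of $I_t$ and all its descendants. Then $|W_t|=n^{o(1)}$ and $z\notin W_t$. Let $\mathcal B$ be the event that $W_t\cup W_{t'}$ has more than $\kappa$ coincident slots for some terms $t,t'$. By Lemma 8,
$$\Pr[\mathcal B\mid\rho_0]\le n^{2C-2A}.\tag{3}$$

### 4.2 Patterns

Let $\rho\supseteq\rho_0$ be a small partial labelling of $G$. A *pattern of level $i$* is a triple $(U,\tau,\alpha)$ in which

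- $U\in\mathcal U_i$ is a frame,
- $\tau$ is a set of at most $b_i$ labels, and
- $\alpha$ is the restriction of some labelling $\pi\supseteq\rho$ to $U^\pi\cup\tau$.

The pattern *occurs* in every labelling that contains $\alpha$. Its *domain* is $\operatorname{dom}\alpha$, which has size $n^{o(1)}$. For given $U$ and $\tau$, exactly one pattern occurs in each $\pi\supseteq\rho$. In particular, only $n^{O(1)}$ patterns occur in any labelling.

**Proposition 10.** *There is a set $\mathcal C$ of patterns of level $L$ with the following properties, where $Y(\pi)$ is the number of members of $\mathcal C$ occurring in $\pi$.*

1. *If a term $t$ is true in $\pi\supseteq\rho$, then some $(U,\tau,\alpha)\in\mathcal C$ occurs in $\pi$, where $U$ is a descendant of $I_t$ and $\tau\subseteq W_t^\pi$.*
2. *Outside an event of negligible probability given $\rho$, we have $Y\le n^{C+1}$. Outside the same event, $Y\le n^\varepsilon$ if $\pi\notin\mathcal B$, and $Y=0$ if $\pi\in X$.*

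We call such a set $\mathcal C$ a *cover over $\rho$*.

*Proof.* We construct sets $\mathcal C_i$ of patterns of level $i$ that satisfy both properties, with the two upper bounds replaced by $n^{C+o(1)}$ and $M_i=n^{C/2^i+o(1)}$, respectively. Then $\mathcal C=\mathcal C_L$ is as required.

Let $\mathcal C_0$ consist of the patterns $(I_t,\emptyset,\alpha)$ that make $t$ true, and let $M_0=n^C$.

Suppose that $\mathcal C_i$ is given, and let $J$ and $r$ belong to $\mathcal U_i$ as above. Let $w=J^2+J+b$, which bounds the size of the domains. Put
$$K=\sqrt{M_i},\qquad Q=w\log^3n,\qquad b'=b_{i+1}.$$

*Flowers.* Consider pairs $(\sigma,\tau')$ with $\sigma$ rare and $|\tau'|\le b'$. A pattern $(U,\tau,\alpha)\in\mathcal C_i$ *lies over* this pair if $\sigma\subseteq U$ and $\tau'\subseteq\operatorname{dom}\alpha$. There are $n^{O(1)}$ pairs, and each pattern lies over $n^{o(1)}$ of them.

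The *kernel* of the pair in $\pi$ is the restriction $\beta$ of $\pi$ to $\bar\sigma^\pi\cup\tau'$. A *flower* at the pair is a set of $k\ge K$ members of $\mathcal C_i$ that occur in $\pi$ and lie over the pair, such that every label outside $\operatorname{dom}\beta$ is in at most $k/Q$ of their domains. The kernel $\beta$ is *robust* for the pair if, given $\rho\cup\beta$, a flower at the pair exists with probability at least $n^{-\log n}$.

Let $\beta$ be robust, and condition on $\rho\cup\beta$. Let $Z$ be the event that a flower exists. Let $Z'$ be the event that fewer than $K/2$ occurring members of $\mathcal C_i$ lie over the pair.

For $\pi\in Z$, take a flower of size $k$. For each label $a\notin\operatorname{dom}(\rho\cup\beta)$, let $c_a$ count the members of the flower whose domain contains $a$. Then $\|c\|_2^2\le(k/Q)\,kw$. In any $\pi'\in Z'$, more than $k/2$ members of the flower fail to occur. Hence the labels where $\pi$ and $\pi'$ differ have total weight greater than $k/2$. Lemma 6 gives
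$$\Pr[Z']\le n^{\log n}\,e^{-Q/(64w)},$$
which is negligible.

By a union bound over the pairs, the following statements hold outside an event of negligible probability.

- (i) Every pair that has a flower in $\pi$ has a robust kernel in $\pi$.
- (ii) Over every pair that has a robust kernel in $\pi$ lie at least $K/2$ occurring members of $\mathcal C_i$.

*The next level.* Call a member of $\mathcal C_i$ occurring in $\pi$ *isolated* if no pair over which it lies has a robust kernel in $\pi$. Let $\mathcal C_{i+1}$ consist of two kinds of patterns:

- the patterns $(\bar\sigma,\tau',\beta)$, where $\beta$ is a robust kernel for $(\sigma,\tau')$;
- the patterns $(U^+,\tau,\alpha^+)$ occurring in a labelling $\pi\supseteq\rho$ in which $(U,\tau,\alpha)\in\mathcal C_i$ is isolated.

All kernels relevant to the isolation of $(U,\tau,\alpha)$ are restrictions of $\alpha^+$. So $(U,\tau,\alpha)$ is isolated wherever $(U^+,\tau,\alpha^+)$ occurs.

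Property 1 is inherited, because $\tau'\subseteq U^\pi\cup\tau\subseteq W_t^\pi$.

For property 2, suppose that $\pi$ satisfies (i) and (ii), and that $Y_i$ members of $\mathcal C_i$ occur. By (ii), at most $n^{o(1)}Y_i/K$ patterns of the first kind occur. The number of patterns of the second kind is at most the number of isolated patterns, and hence at most $Y_i$. It remains to show that there are at most $Kn^{o(1)}$ isolated patterns when $\pi\notin\mathcal B$.

*Counting isolated patterns.* Let $\mathcal P$ be the set of isolated patterns, and put $\Delta=2J(2Q)^{b'}$. Since $\Delta=J^{O(1)}$, we have $\Delta^rQ^{b'}=n^{o(1)}$. Suppose for a contradiction that $|\mathcal P|\ge K\Delta^rQ^{b'}$.

Write $\mathcal P(\sigma,\tau')$ for the set of members of $\mathcal P$ lying over $(\sigma,\tau')$. Choose a rare $\sigma$ maximizing $|\mathcal P(\sigma,\emptyset)|\,\Delta^{|\sigma|}$, and put $k_0=|\mathcal P(\sigma,\emptyset)|$. Then $k_0\ge KQ^{b'}$. By (2) and maximality, each label outside $\bar\sigma$ is in the frames of at most $k_0/\Delta$ members of $\mathcal P(\sigma,\emptyset)$.

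Next choose $\tau'$, disjoint from $\bar\sigma^\pi$ and of size at most $b'$, maximizing $|\mathcal P(\sigma,\tau')|\,Q^{|\tau'|}$. Then
$$|\mathcal P(\sigma,\tau')|\ge k_0/Q^{b'}\ge K.$$
If $|\tau'|<b'$, maximality shows that $\mathcal P(\sigma,\tau')$ is a flower. By (i), its members are not isolated, which is a contradiction.

So $|\tau'|=b'$. At least $k_0/(2Q)^{b'}$ members $(U,\tau,\alpha)$ of $\mathcal P(\sigma,\tau')$ have the same intersection $\tau\cap\tau'$. Pick one of them, with frame $U$. Since $Jk_0/\Delta<k_0/(2Q)^{b'}$, one of them has a frame $U'$ disjoint from $U\setminus\bar\sigma$.

The set $\tau'\setminus\tau$ has at least $b'-b_i=\kappa+1$ labels. Each of them names both a slot of $U$ and a slot of $U'$. The slot of $U$ involves a label outside $\bar\sigma$, because $\tau'$ is disjoint from $\bar\sigma^\pi$. Hence it is not a slot of $U'$. So $U\cup U'$ has more than $\kappa$ coincident slots, contrary to $\pi\notin\mathcal B$. ∎

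## 5 Fixing the Heavy Labels

We now fix a small part of the labelling so that each remaining label is unlikely to lie in a pattern. This section works for arbitrary moderate parameters $s_1,s_2,s_3\ge2$. Their values are chosen in Section 6.

The fixed part will be copied to $H$ by the following lemma.

**Lemma 11.** *Let $A'$ depend only on $C$, and let $s$ be moderate. There is a moderate $m$ with the following property.*

*Let $g_1,\dots,g_k\in G$, where $k$ is small, and suppose that $g_i\in\langle g_1,\dots,g_{i-1}\rangle_m$ for at most $A'$ indices $i$. Let $\eta$ be a partial labelling with values in $\langle g_1,\dots,g_k\rangle_s$. Then there is a partial labelling $\eta_H$ of $H$, with the same domain, such that an $s_3$-form vanishes at $\eta$ if and only if it vanishes at $\eta_H$.*

*Proof.* Choose moderate numbers $1=m_0<m_1<\dots<m_{A'+1}=m$, each large enough in terms of the previous one, as specified below. The sets
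$$\{i: g_i\in\langle g_1,\dots,g_{i-1}\rangle_{m_j}\}$$
increase with $j$ and have at most $A'$ elements. So they agree for some $j$ and $j+1$. Call the $g_i$ with indices outside this common set *free*.

By at most $A'$ substitutions, write each $\eta(a)$ as a form $\ell_a$ in the free elements. For an $s_3$-form $\ell$, let $\tilde\ell$ result from substituting $\ell_a$ for each $x_a$. If $\tilde\ell\ne0$, solving for its last variable gives an $s'$-form, where $s'$ is polynomially bounded in $m_j$, $s$, and $s_3$. We require $m_{j+1}\ge s'$. A nonzero $\tilde\ell$ then cannot vanish at the free elements. Hence $\ell(\eta)=0$ if and only if $\tilde\ell=0$.

Replace the free elements by independent uniform elements of $H$, and let $\eta_H(a)$ be the resulting value of $\ell_a$. Each nonzero $\tilde\ell$ vanishes with probability $1/n$, and the number of forms $\ell$ is small. So for some choice none of them vanishes. The forms $x_a-x_{a'}$ show that $\eta_H$ is injective. ∎

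Let $\mathcal C$ be a cover over $\rho$, and let $\eta\supseteq\rho$. The *total load* under $\eta$ is $\mathbb E[Y\mid\eta]$. The *load* of a label is the expected number, given $\eta$, of occurring members of $\mathcal C$ whose domain contains that label.

We will fix the values on a set $F$ of labels, and also the names of all short combinations of these values. These names are random, so patterns should rarely involve them by accident. The next definition measures this.

A *shift* of a pattern $(U,\tau,\alpha)$ is a map $v\colon\operatorname{dom}\alpha\to\mathbb Q^{2A}$ with two properties:

- each of its $2A$ coordinates, restricted to $U\cup\tau$, is the coefficient vector of an $s_2$-form;
- $v(c)=v(a)+v(a')$ whenever $a,a'\in U$ and $\alpha(c)=\alpha(a)+\alpha(a')$.

A pattern has $n^{o(1)}$ shifts. For $g\in G^{2A}$, let $vg$ be the map $c\mapsto\sum_iv_i(c)g_i$. For $F\subseteq D\subseteq[n]$, define
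$$\Psi_{F,D}(\pi)=\sum_{(U,\tau,\alpha)\in\mathcal C}\ \sum_v\ \Pr_{g\in G^{2A}}[\alpha-vg\subseteq\pi],$$
where $v$ ranges over the shifts whose support avoids $F$ and meets $D$.

**Proposition 12.** *There are small partial labellings $\eta\supseteq\rho\supseteq\rho_0$ of $G$, a cover $\mathcal C$ over $\rho$, and a set $F$ with $\operatorname{dom}\rho\subseteq F\subseteq D:=\operatorname{dom}\eta$, such that the following hold.*

1. *We have $\eta(D)=\langle\eta(F)\rangle_{s_1}$, and $|W_t\cap(D\setminus F)|\le A$ for every term $t$.*
2. *No $(U,\tau,\alpha)\in\mathcal C$ has $\alpha\subseteq\eta$. Under $\eta$, the total load is at most $2n^\varepsilon$, and every label outside $D$ has load at most $n^{-\varepsilon}$.*
3. *We have $\mathbb E[\Psi_{F,D}\mid\eta]\le n^{-1/4}$.*
4. *There is a partial labelling $\eta_H\colon D\to H$ at which the same $s_3$-forms vanish as at $\eta$.*

*Proof.* Define
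$$\mu(\rho)=\Pr[X\mid\rho]-n^A\Pr[\mathcal B\mid\rho].$$
By Lemma 9 and (3), $\mu(\rho_0)\ge n^{-C-1}$. We proceed in at most $3C+4$ rounds. Each round starts from a small $\rho$ with $\mu(\rho)\ge n^{-C-1}$, the first from $\rho_0$.

*One round.* Take a cover $\mathcal C$ over $\rho$. Since $\mu(\rho)>0$, we have $\Pr[\mathcal B\mid\rho]\le n^{-A}$. Proposition 10 therefore gives
$$\mathbb E[\,Y\cdot\mathbf 1_{Y>n^\varepsilon}\mid\rho\,]\le2n^{C+1-A}.\tag{4}$$
Let $\pi\supseteq\rho$ be random. Start with $F=\operatorname{dom}\rho$, and repeat these two steps.

- (a) Expose the names of all elements of $\langle\pi(F)\rangle_{s_1}$.
- (b) If every unexposed label has load at most $n^{-\varepsilon}$ under the exposed part of $\pi$, stop. Otherwise, if at least $n^{4\varepsilon}$ labels have already been added to $F$, abort. Otherwise, add to $F$ the least unexposed label of load greater than $n^{-\varepsilon}$, and expose its value.

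The *outcome* is the exposed partial labelling $\eta$, with domain $D$. It is always small. Given the outcome, $\pi$ is a uniform extension of $\eta$. Call the values exposed in step (b) *primary*.

*Exceptional outcomes.* After at most $3C+4$ rounds, every exposed element is the value of an $s$-form at primary values, for some moderate $s$. Let $m$ be given by Lemma 11 for this $s$ and for $A'=A(3C+4)$. Call an outcome *exceptional* in any of the following cases.

- The procedure aborts, or the total load exceeds $2n^\varepsilon$ at some time.
- More than $A$ primary values of this round are values of $m$-forms at earlier primary values, including those of earlier rounds.
- Some $W_t$ contains more than $A$ labels of $D\setminus F$.
- Some $(U,\tau,\alpha)\in\mathcal C$ has $\alpha\subseteq\eta$.

By (4) and Doob's maximal inequality, the total load ever exceeds $2n^\varepsilon$ with probability at most $2n^{C+1-A}$.

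Consider a moment at which the total load is at most $2n^\varepsilon$. Sum, over all labels added from then on, their loads at the time of addition. The expectation of this sum is the expected number of incidences between these labels and occurring patterns, so it is at most $n^{\varepsilon+o(1)}$. Each summand exceeds $n^{-\varepsilon}$. Hence at least $n^{3\varepsilon}$ further labels are added with probability at most $1/2$. Applying this to consecutive blocks of additions, the probability of aborting while the total load stays at most $2n^\varepsilon$ is negligible.

By Observation 5, the second and third cases have probability at most $n^{-3A/4}$ and $n^{C-3A/4}$, respectively. By Proposition 10, the fourth case occurs together with $\pi\in X$ only with negligible probability. Now
$$\mu(\rho)=\sum_\eta\Pr[\eta\subseteq\pi\mid\rho]\,\mu(\eta),\tag{5}$$
where $\eta$ ranges over the outcomes, and $\mu(\eta)\le\Pr[X\mid\eta]$. The exceptional outcomes thus contribute at most $n^{-C-2}\le\mu(\rho)/2$ to (5).

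*Accidents.* Regard $F$ and $D$ as functions of $\pi$. We claim that
$$\mathbb E[\Psi_{F,D}\mid\rho]\le n^{-3/4}.\tag{6}$$
Fix $(U,\tau,\alpha)\in\mathcal C$ and a shift $v$. For $g\in G^{2A}$, put $\alpha^*=\alpha-vg$. By (1),
$$\Pr[\alpha^*\subseteq\pi\mid\rho]\le\Pr[\alpha\subseteq\pi\mid\rho].$$
Suppose that $\alpha^*\subseteq\pi$, and that the support of $v$ avoids $F$ and contains a label $a\in D$. Then $\alpha^*(a)\in\langle\pi(F)\rangle_{s_1}$.

Let $\Sigma$ be the union of the images of $\rho$ and $\alpha$. Since $v$ vanishes on $F\cap\operatorname{dom}\alpha$, each element of $\pi(F)$ either lies in $\Sigma$ or is a primary value of this round at a label outside $\operatorname{dom}\alpha$. So one of two things happens.

- We have $\alpha^*(a)\in\langle\Sigma\rangle_{s_1}$. This is a condition on $g$ alone. As $v(a)\ne0$, the element $\alpha^*(a)$ is uniform when $g$ is.
- Some primary value at a label outside $\operatorname{dom}\alpha$ is the value of an $s'$-form at elements of $\Sigma$, values of $\alpha^*$, and earlier primary values. Here $s'$ is moderate; the form is obtained by solving for the last such primary value with nonzero total coefficient. Given $\rho\cup\alpha^*$ and the preceding steps, such a primary value is uniform among at least $n/2$ elements.

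Both possibilities have probability at most a small quantity divided by $n$, even after a union bound over $a$ and over the steps. There are $n^{o(1)}$ shifts per pattern, and (4) gives
$$\sum_{(U,\tau,\alpha)\in\mathcal C}\Pr[\alpha\subseteq\pi\mid\rho]\le2n^\varepsilon.$$
Summing proves (6).

*The increment.* By (6), the outcomes violating property 3 have total probability at most $n^{-1/2}$. If all nonexceptional outcomes violate it, then (5) shows that one of them has
$$\mu(\eta)\ge\tfrac12n^{1/2}\mu(\rho)\ge n^{1/3}\mu(\rho).$$
In that case, we start the next round from this $\eta$. Since $\mu\le1$, this happens at most $3C+3$ times.

In the last round, some nonexceptional outcome satisfies property 3. Properties 1 and 2 hold because it is nonexceptional. Property 4 follows from Lemma 11, applied to the primary values of all rounds. ∎

## 6 Changing the Group

We can now prove Theorem 3. Fix the data of Proposition 12, and write $\eta_G=\eta$. Note that $\eta_H(z)=0$.

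For each labelling $\pi'\supseteq\eta_H$ of $H$ and each term true in it, we will *forbid* a part of $\pi'$. Lemma 7 will then give a labelling with no forbidden part.

### 6.1 The Equations of a Violation

Let $t$ be a term that is true in a labelling $\pi'\supseteq\eta_H$ of $H$. Put $W=W_t$, and let $\lambda(f)$ be the name in $\pi'$ of a slot $f$ of $W$.

For $\Gamma\in\{G,H\}$, consider the following equations over $\Gamma$. The unknowns are the $x_a$ with $a\in W\setminus F$. For $a\in W\cap F$, the symbol $x_a$ stands for the constant $\eta_\Gamma(a)$.

- (E1) $f=f'$, whenever $\lambda(f)=\lambda(f')$.
- (E2) $f=\eta_\Gamma(\lambda(f))$, whenever $\lambda(f)\in F$.
- (E3) $f=\eta_\Gamma(\lambda(f))$, whenever $\lambda(f)\in D\setminus F$.

The *loose system* consists of (E1) and (E2). The *full system* consists of all three. Over $H$, the labelling $\pi'$ solves both. By (E1), every solution $x$ of either system *induces* a map $\lambda(f)\mapsto f(x)$ on $W^{\pi'}$.

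Call $(t,\pi')$ *wild* if the linear parts of the equations, restricted to the unknowns indexed by $W\setminus D$, have rank at least $A$. Otherwise call it *tame*.

In the tame case, the full system has rank at most $2A$, by Proposition 12(1). Choose equations of the loose system whose linear parts form a basis for that system, and extend them to a basis for the full system. We call these the *basic equations*.

**Lemma 13.** *The moderate parameters $s_1,s_2,s_3$ can be chosen so that the following hold for every tame pair and for both systems.*

1. *The system is solvable over $G$. An $s_2$-form in the slots of $W$ and the constants $\eta_\Gamma(c)$, $c\in D$, is either uniformly distributed on the solutions over both groups, or constant over both. If it is constant, then it is zero over $G$ exactly when it is zero over $H$.*
2. *If a slot $f$ is constant on the solutions of the loose system, then $\lambda(f)\in D$, and the constant is $\eta_\Gamma(\lambda(f))$.*
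3. *Let $U\subseteq W$ and $\tau\subseteq W^{\pi'}$ with $|\tau|\le b$. Put $\Lambda=U^{\pi'}\cup\tau$, and let $P_\Gamma\subseteq\Gamma^\Lambda$ be the set of maps induced on $\Lambda$ by solutions. Then $|P_G|=|P_H|$. Moreover, $P_\Gamma$ is the common zero set of some $s_2$-forms in the coordinates and the constants $\eta_\Gamma(c)$.*

*Proof.* We choose $s_1$ for part 2, then $s_2$ for part 3, and finally $s_3$ for parts 1 and 2. We also take $s_2$ large enough that the vectors $v_i$ in Section 6.2, which come from Cramer's rule, give shifts. All these bounds depend only on $A$ and $b$.

For part 1, the basic equations are solvable over both groups by Observation 4. If the linear part of a form is outside their span, then the form is uniformly distributed on their solutions, again by Observation 4. Otherwise, Cramer's rule expresses its value as an $s_3$-form in the constants, and this form is the same for both groups. By Proposition 12(4), it vanishes for $G$ exactly when it vanishes for $H$.

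In particular, this applies to the nonbasic equations. They hold at $\pi'$, so they follow from the basic equations over both groups.

For part 2, Cramer's rule expresses the constant as an $s_1$-form in the $\eta_\Gamma(c)$ with $c\in F$. Over $G$, it therefore equals $\eta_G(a)$ for some $a\in D$, by Proposition 12(1). Over $H$, it then equals $\eta_H(a)$, by Proposition 12(4). Hence $\lambda(f)=a$.

For part 3, pick a slot $f_c$ named $c$ for each $c\in\tau$. A map $\beta\in\Gamma^\Lambda$ lies in $P_\Gamma$ exactly when three conditions hold:

- $\beta(\lambda(x_a+x_{a'}))=\beta(a)+\beta(a')$ for all $a,a'\in U$;
- $\beta$ agrees with $\eta_\Gamma$ on $U\cap F$;
- after setting $x_a=\beta(a)$ for $a\in U$, the basic equations and the equations $f_c=\beta(c)$ are solvable in the remaining unknowns.

The last condition involves at most $2A+b$ equations. Eliminating the remaining unknowns turns it into the vanishing of $s_2$-forms.

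The fibres of the map from solutions to $P_\Gamma$ are cosets of the solution set of the corresponding homogeneous system. By Observation 4, neither their size nor the number of solutions depends on $\Gamma$. So $|P_G|=|P_H|$. ∎

In the setting of part 3, a uniform solution induces a uniform element of $P_\Gamma$. Call $\alpha\in P_G$ *generic* if every $s_2$-form in the coordinates and constants that vanishes at $\alpha$ vanishes on all of $P_G$.

**Lemma 14.** *For both systems, the following hold.*

1. *All but an $n^{-3/4}$ fraction of the elements of $P_G$ are generic.*
2. *A generic $\alpha\in P_G$ determines $P_H$, regardless of the tame pair from which these sets arose.*
3. *A generic $\alpha$ that agrees with $\eta$ on $\Lambda\cap D$ is compatible with $\eta$.*

*Proof.* The number of forms is small. By Lemma 13(1), each form that is not identically zero on $P_G$ vanishes with probability at most $1/n$. This proves part 1.

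The forms vanishing at a generic $\alpha$ are exactly those vanishing on $P_G$, and hence exactly those vanishing on $P_H$. By Lemma 13(3), they cut out $P_H$. This proves part 2.

For part 3, consider the difference of two distinct coordinates, or of a coordinate outside $D$ and a constant. It is nonzero at $\pi'|_\Lambda\in P_H$. So it is nonzero at $\alpha$. ∎

The next lemma connects violations in $H$ with patterns in $G$. Let $N=n^{o(1)}$ be an upper bound, valid for all $t$ and $\pi'$, on the number of pairs $(U,\tau)$ in which $U$ is a descendant of $I_t$ and $\tau\subseteq W_t^{\pi'}$ has size at most $b$.

**Lemma 15.** *For every tame $(t,\pi')$ there is such a pair $(U,\tau)$ with the following property. For the loose system, at least a $1/(2N)$ fraction of the $\alpha\in P_G$ satisfy $(U,\tau,\alpha)\in\mathcal C$.*

*Proof.* Take a uniform solution of the loose system over $G$, and consider the map it induces on $W^{\pi'}$. By (E2), this map agrees with $\rho$ wherever both are defined.

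Consider the forms $f-f'$ with $\lambda(f)\ne\lambda(f')$, and the forms $f-\eta_\Gamma(c)$ with $c\in\operatorname{dom}\rho$ and $\lambda(f)\ne c$. They are nonzero at $\pi'$. By Lemma 13(1), each vanishes at our solution with probability at most $1/n$. So, with probability at least $1/2$, the induced map is compatible with $\rho$.

In that case, extend their union to a labelling $\pi$ of $G$. Every slot of $W$ has the same name in $\pi$ as in $\pi'$, so $t$ is true in $\pi$. Now apply Proposition 10(1), and take the most frequent pair $(U,\tau)$. ∎

### 6.2 Avoiding All Violations

*Proof of Theorem 3.* We forbid certain partial labellings of $H$. All of them are compatible with $\eta_H$ and have domain disjoint from $D$. The *weight* of such a partial labelling is the probability that a random extension of $\eta_H$ contains it.

*Wild pairs.* If $(t,\pi')$ is wild, forbid the restriction of $\pi'$ to $W_t^{\pi'}\setminus D$. For fixed $t$, these restrictions describe disjoint events. Their union is the event that $t$ is true and the pair is wild.

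This event requires $A$ independent equations, from a small list of candidates, to hold at the labels in $W_t\setminus D$. By Observation 4 and a union bound, the total weight over all $t$ is at most
$$2n^{C-3A/4}\le n^{-1}.\tag{7}$$

*Tame pairs.* For a tame pair, fix $(U,\tau)$ as in Lemma 15, and let $\Lambda=U^{\pi'}\cup\tau$. From now on, write $P_\Gamma$ for the set from Lemma 13(3) for the loose system, and $P^*_\Gamma\subseteq P_\Gamma$ for that of the full system. Then $\pi'|_\Lambda\in P_H^*$.

By (1), every map on $\Lambda$ that is compatible with $\eta_\Gamma$ is contained in a random extension of $\eta_\Gamma$ with the same probability $q$, for both groups. We distinguish two cases.

*Case 1: every coordinate in $\Lambda\cap D$ is constant on $P_G$.* Forbid $\beta|_{\Lambda\setminus D}$ for each $\beta\in P_H$ compatible with $\eta_H$. These restrictions have total weight at most $q|P_H|$.

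By Lemma 13(2), the constant coordinates are exactly those in $\Lambda\cap D$, and they agree with $\eta_\Gamma$. By Lemmas 14 and 15, at least $|P_G|/(4N)$ generic $\alpha\in P_G$ satisfy $(U,\tau,\alpha)\in\mathcal C$. Each of these patterns occurs with probability $q$ given $\eta$. Also $\Lambda\not\subseteq D$, since no member of $\mathcal C$ is contained in $\eta$.

Charge $q|P_H|$ to these patterns. It is at most $4N$ times the sum of their probabilities. We do this once for each distinct triple $(U,\tau,P_H)$, so by Lemma 14(2) no pattern is charged twice. The charged patterns all have domain $\Lambda$. By Proposition 12(2), the restrictions forbidden in Case 1 that use a given label therefore have total weight at most
$$4Nn^{-\varepsilon}.\tag{8}$$

Likewise, the sum of $q|P_H|$ over all distinct triples is at most $8Nn^\varepsilon$. Each of the $n^{o(1)}$ coordinates in $\Lambda\setminus D$ is uniformly distributed on $P_H$. So the restrictions forbidden in Case 1 that use a given element of $H$ have total weight at most
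$$n^{\varepsilon-1+o(1)}.\tag{9}$$

*Case 2: some coordinate in $\Lambda\cap D$ is not constant on $P_G$.* Forbid $\beta|_{\Lambda\setminus D}$ for each $\beta\in P^*_H$ compatible with $\eta_H$. These restrictions have total weight at most $q|P^*_H|=q|P^*_G|$.

Let $j\le2A$ be the number of basic equations that were added for the full system. Invert a maximal nonsingular square submatrix of the matrix of all basic equations. This gives rational vectors $v_1,\dots,v_j$, each supported on at most $2A$ unknowns. The linear part of the $i$th added equation takes the value $1$ at $v_i$, and the linear parts of all other basic equations vanish at $v_i$. Put $v_i=0$ for $j<i\le2A$, and extend all $v_i$ by zero on $W\cap F$.

If $x$ is a uniform solution of the full system over $G$ and $g\in G^{2A}$ is uniform, then $x+\sum_iv_ig_i$ is a uniform solution of the loose system.

Define $v\colon\Lambda\to\mathbb Q^{2A}$ by $v(\lambda(f))=(f(v_i))_i$. This map has the following properties.

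- It is well defined, by (E1).
- It vanishes on $\Lambda\cap F$, by (E2).
- Its support meets $D$, because the coordinates in $\Lambda\cap D$ are constant on $P^*_G$ but not all constant on $P_G$.
- It is a shift of every pattern $(U,\tau,\alpha)$ with $\alpha\in P_G$.

By Lemmas 14(1) and 15,
$$\sum_{\alpha^*\in P^*_G\text{ generic}}q\cdot\Pr_g\big[(U,\tau,\alpha^*+vg)\in\mathcal C\big]\ \ge\ \frac{q|P_G^*|}{4N}.$$
By Lemma 14(3), every generic $\alpha^*\in P^*_G$ satisfies $\Pr[\alpha^*\subseteq\pi\mid\eta]=q$. Substituting $\alpha=\alpha^*+vg$, we see that the left side is part of the sum defining $\mathbb E[\Psi_{F,D}\mid\eta]$.

By Lemma 14(2), distinct triples $(U,\tau,P^*_H)$ involve disjoint sets of triples $(U,\tau,\alpha^*)$, and hence disjoint parts of that sum. By Proposition 12(3), everything forbidden in Case 2 has total weight at most
$$4Nn^{-1/4}.\tag{10}$$

*The local lemma.* Every forbidden partial labelling has size $n^{o(1)}$. It is also nonempty: this was shown in Case 1, and otherwise its weight is less than $1$ by (7) or (10).

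By (7)–(10), the forbidden partial labellings that use any given label, or any given element of $H$, have total weight at most $n^{-\varepsilon+o(1)}$. So Lemma 7 applies to the bijections from $[n]\setminus D$ to $H\setminus\eta_H(D)$. It gives a labelling $\pi'\supseteq\eta_H$ of $H$ with no forbidden part.

If some term $t$ were true in $\pi'$, then a part of $\pi'$ would have been forbidden on account of the pair $(t,\pi')$. Hence $\Phi$ accepts $\pi'$. ∎

## 7 The Isomorphism Problem

It remains to pass from CNFs to circuits.

*Proof of Theorem 1.* Take $p_0$ from Theorem 3, and suppose that such a circuit exists. If it is an AND of DNFs, negate it and exchange $G$ and $H$. We may thus assume that it is an OR of at most $n^C$ CNFs, each with at most $n^C$ clauses.

One of these CNFs accepts at least an $n^{-C}$ fraction of the labellings of $G$. By Theorem 3, it accepts a labelling of $H$. So does the circuit, which is a contradiction. ∎

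*Proof of Corollary 2.* By the prime number theorem, for every large $k$ there is a prime $p$ with $\frac{\sqrt3}{2}2^k\le p\le2^k$. Then $n=p^2$ is balanced. Let $G=\mathbb Z_{p^2}$ and $H=\mathbb Z_p\times\mathbb Z_p$.

A circuit deciding cyclicity accepts all tables of $G$ and rejects all tables of $H$. So does a circuit deciding isomorphism, once its second input is fixed to a table of $G$. For every $C$, Theorem 1 rules out depth-three circuits of size $n^C$ for this task as soon as $p\ge p_0$. ∎

## 8 Conclusion

We have shown that group isomorphism needs depth-three circuits of size $n^{\omega(1)}$ along an infinite sequence of orders, already for groups of order $p^2$. The proof treats $C$ as a constant and gives no explicit growth rate for the exponent.

For the two groups of order $p^2$, size $n^{O(\sqrt{\log n})}$ suffices. The cyclic group is the one containing an $x$ with $(p+1)x\ne x$. Compute $(p+1)x$ by doubling and adding, in $O(\log n)$ steps. Guess $x$ and every $\lceil\sqrt{\log n}\,\rceil$th intermediate result, and check each segment of the computation by a CNF.

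**Question 16.** Do depth-three circuits separating $\mathbb Z_{p^2}$ from $\mathbb Z_p\times\mathbb Z_p$ require size $n^{\Omega(\sqrt{\log n})}$?

Our argument uses the fact that a rejection by a CNF is witnessed by few labels. This fails one level higher, so the main question of [GKL26] remains open.

**Question 17.** Does Theorem 1 hold for every fixed depth? In particular, is group isomorphism outside $\mathsf{AC}^0$?
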